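\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[The SK model with multidimensional spins]{Elementary proofs of the free energy bounds for the SK model with multidimensional spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

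\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Bovier and Klimovsky on the Sherrington--Kirkpatrick model with multidimensional spins. The upper bound by the Parisi functional is obtained by passing one differential inequality through the levels of the Parisi recursion. This needs only the heat equation and the chain rule; it uses no Ruelle cascades, no concentration of measure and no large deviations theory. For the lower bound with remainder, we replace the quenched G\"artner--Ellis theorem by one change of measure and the law of large numbers. The formula for Gaussian spins is derived from the semicircle law by translating a Gaussian measure. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\noindent\textbf{Key words:} Sherrington--Kirkpatrick model, multidimensional spins, Parisi functional, Guerra's bound, fractional moments, Gaussian spins.

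\noindent\textbf{AMS Subject Classification:} 60K35, 82B44.

\section{Introduction}

The Parisi formula for the Sherrington--Kirkpatrick (SK) model consists of two inequalities. The upper bound on the free energy is due to Guerra \cite{Gue03}. Aizenman, Sims and Starr \cite{ASS} recast it in terms of Ruelle's probability cascades (RPC) \cite{Rue}, and Talagrand \cite{Tal06} proved the matching lower bound.

Bovier and Klimovsky \cite{BK} studied spins with values in $\R^d$. They obtained an upper bound by a multidimensional Parisi functional, a lower bound by the same functional plus a remainder, and an exact formula for Gaussian spins. In this paper, we reprove these three theorems without using any result of \cite{BK}.

\subsection*{Definition of the model}

Let $\mu$ be a non-zero finite measure on a Borel set $\Sigma\subset\R^d$, and let $\beta\ge0$. Except when we treat Gaussian spins, we assume that $r\equiv\sup_{s\in\Sigma}\|s\|^2$ is finite. A configuration $\sigma\in\Sigma^N$ is viewed as an $N\times d$ matrix with rows $\sigma_i$. All matrix spaces carry the Frobenius product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $\Sym(d)$ for the symmetric $d\times d$ matrices and $B(U,\eps)$ for the open balls in $\Sym(d)$.

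Let $(g_{ij})_{i,j\ge1}$ be independent standard normal variables and $G\equiv(g_{ij})_{i,j\le N}$. The \emph{Hamiltonian} and the \emph{overlap matrix} are
\[
X(\sigma)\equiv\frac1N\sum_{i,j=1}^Ng_{ij}\langle\sigma_i,\sigma_j\rangle=\frac1N\langle G,\sigma\sigma^*\rangle,
\qquad R(\sigma,\tau)\equiv\frac1N\sigma^*\tau .
\]
Note that $\langle\sigma\sigma^*,\tau\tau^*\rangle=N^2\|R(\sigma,\tau)\|^2$. For a Borel set $\cV\subset\Sym(d)$, put $\Sigma_N(\cV)\equiv\{\sigma:R(\sigma,\sigma)\in\cV\}$ and define the \emph{local free energy} $p_N(\cV)$ by
\[
Z_N(\cV)\equiv\int_{\Sigma_N(\cV)}\ee^{\beta\sqrt NX(\sigma)}\dd\mu^{\otimes N}(\sigma),
\qquad p_N(\cV)\equiv\frac1N\log Z_N(\cV).
\]
We fix a compact set $\cU$ of non-negative definite matrices that contains all self-overlaps $R(\sigma,\sigma)$, for instance the set of admissible self-overlaps of \cite{BK}.

The shortest earlier proof of the upper bound known to us is Panchenko's \cite[Section~2]{Pan18}; see also the variant of Chen \cite{Chen}. It rests on the construction and the averaging property of the RPC, on Gaussian integration by parts for a Gibbs measure on spins and cascade indices, and on concentration of measure. Using ultrametricity and synchronisation, Panchenko also showed that the upper bound is sharp. That deeper result is neither used nor reproved here.

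The Gaussian case is close to the multiple spherical SK model of Panchenko and Talagrand \cite{PT}. Both \cite{PT} and \cite{BK} remark that one could instead diagonalise the interaction matrix. For the spherical model, Husson and Ko \cite{HK} did so by means of asymptotics of spherical integrals \cite{GM,GH}. Belius, Fr\"ober and Ko \cite{BFK} gave a proof by the TAP method.

\subsection*{Main results}

Given $U\in\cU$, consider sequences $x$ and $\cQ$ of any finite length such that
\begin{equation}\label{eq:par}
0=x_0<x_1<\dots<x_{n+1}=1,\qquad 0=Q^{(0)}\preceq Q^{(1)}\preceq\dots\preceq Q^{(n+1)}=U .
\end{equation}
Let $z^{(0)},\dots,z^{(n)}$ be independent $N\times d$ matrices, where $z^{(k)}$ has independent centred Gaussian rows of covariance $Q^{(k+1)}-Q^{(k)}$. For a Lipschitz function $F$ on $\R^{N\times d}$, set
\[
T_kF(y)\equiv\frac1{x_k}\log\E\exp\bigl(x_kF(y+z^{(k)})\bigr),
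\]
to be read as $\E F(y+z^{(k)})$ if $x_k=0$. For $N=1$ and $\Lambda\in\Sym(d)$, define
\[
g_\Lambda(y)\equiv\log\int_\Sigma\ee^{\sqrt2\beta\langle y,s\rangle+\langle\Lambda s,s\rangle}\dd\mu(s),
\qquad X_0(\Lambda)\equiv T_0\cdots T_ng_\Lambda(0).
\]
The \emph{local Parisi functional} is
\[
f(x,\cQ,\Lambda,U)\equiv X_0(\Lambda)-\langle\Lambda,U\rangle-b,
\qquad b\equiv\frac{\beta^2}2\sum_{k=0}^nx_k\bigl(\|Q^{(k+1)}\|^2-\|Q^{(k)}\|^2\bigr).
\]
The first result contains Theorems~1.1 and~5.1 of \cite{BK}.

\begin{theorem}\label{thm:upper}
For every closed $\cV\subset\Sym(d)$, almost surely,
\[
\limsup_{N\to\infty}p_N(\cV)\le\sup_{U\in\cV\cap\cU}\ \inf_{(x,\cQ,\Lambda)}f(x,\cQ,\Lambda,U).
\]
The same bound holds for $\E p_N(\cV)$.
\end{theorem}

The lower bound involves a remainder that is defined through the RPC. Let $\cA\equiv\N^n$. For $1\le k\le n$, attach to each word of length $k-1$ an independent Poisson process on $(0,\infty)$ of intensity $x_ku^{-1-x_k}\dd u$, and assign its atoms to the children of that word. Let $w(\alpha)$ be the product of the $n$ atoms along $\alpha\in\cA$. The RPC is the probability measure $\xi\equiv w/\sum_\alpha w(\alpha)$.

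Put $Q(\alpha,\alpha')\equiv Q^{(l+1)}$, where $l$ is the length of the longest common initial segment of $\alpha$ and $\alpha'$. Let $A$ and $B$ be centred Gaussian processes, independent of each other and of $G$ and $\xi$, with
\[
\E A(\sigma,\alpha)A(\sigma',\alpha')=2\langle R(\sigma,\sigma'),Q(\alpha,\alpha')\rangle,
\qquad \E B(\alpha)B(\alpha')=\|Q(\alpha,\alpha')\|^2 .
\]
Let $H_t\equiv\sqrt t\,(X+B)+\sqrt{1-t}\,A$. Let $\cG_t$ be the probability measure on $\Sigma_N(B(U,\eps))\times\cA$ that is proportional to $\exp(\beta\sqrt NH_t)\dd(\mu^{\otimes N}\otimes\xi)$. The \emph{remainder} is
\begin{gather*}
\cR_N(\eps)\equiv-\frac{\beta^2}2\int_0^1\E\,\cG_t\otimes\cG_t\bigl[\|R(\sigma,\sigma')-Q(\alpha,\alpha')\|^2\bigr]\dd t,\\
\cR(x,\cQ,U)\equiv\lim_{\eps\downarrow0}\liminf_{N\to\infty}\cR_N(\eps).
\end{gather*}
The second result contains Theorem~1.2 of \cite{BK}.

\begin{theorem}\label{thm:lower}
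Let $U\in\cU$ and let $(x,\cQ)$ be such that $\inf_\Lambda f(x,\cQ,\Lambda,U)>-\infty$. Then $\cR(x,\cQ,U)$ exists, it does not change if $\liminf$ is replaced by $\limsup$, and
\begin{equation}\label{eq:identity}
\lim_{\eps\downarrow0}\liminf_{N\to\infty}\E p_N(B(U,\eps))=\inf_\Lambda f(x,\cQ,\Lambda,U)+\cR(x,\cQ,U).
\end{equation}
Consequently, for every open $\cV\subset\Sym(d)$, almost surely,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}p_N(\cV)\ge\sup_{U\in\cV\cap\cU}\ \inf_{(x,\cQ,\Lambda)}\bigl[f(x,\cQ,\Lambda,U)+\cR(x,\cQ,U)\bigr],
\end{equation}
and the same bound holds for $\E p_N(\cV)$. The infimum may be restricted to any non-empty class of pairs $(x,\cQ)$. It is read as $-\infty$ if $\inf_\Lambda f=-\infty$ for some pair in the class.
\end{theorem}

\begin{remark}
In \cite{BK}, the origin is assumed to be interior to the convex hull of $\Sigma$, the $Q^{(k)}$ increase strictly, and so do their Hadamard squares. None of this is needed. In particular, $B$ always exists, because $\|Q'\|^2-\|Q\|^2=\langle Q'-Q,Q'+Q\rangle\ge0$ for $0\preceq Q\preceq Q'$. We use upper and lower limits in $N$, so we need not assume that the limits exist. The factor $\beta^2$ in $\cR_N$ is omitted by a misprint in \cite[Section~1]{BK}; it is present in \cite[Section~5.1]{BK}.
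\end{remark}

For the third result, let $\Sigma=\R^d$ and $C\succ0$, and take
\begin{equation}\label{eq:prior}
\dd\mu(s)=(2\pi)^{-d/2}(\det C)^{1/2}\,\ee^{-\langle Cs,s\rangle/2}\dd s .
\end{equation}
Define the continuous function
\[
h(u)\equiv\begin{cases}
\beta^2u^2+\log u+1,&u>0,\ \sqrt2\beta u\le1,\\
2\sqrt2\beta u-\log\beta-\frac12(1+\log2),&\sqrt2\beta u>1.
\end{cases}
\]

\begin{theorem}\label{thm:gauss}
Let $\mu$ be given by \eqref{eq:prior}, and let $U\succ0$ have eigenvalues $u_1,\dots,u_d$. Then
\[
\lim_{\eps\downarrow0}\lim_{N\to\infty}p_N(B(U,\eps))=S(U)\equiv\frac12\Bigl(\log\det C-\langle C,U\rangle+\sum_{v=1}^dh(u_v)\Bigr).
\]
For small $\eps$, the inner limit exists almost surely and in $L^1$.
\end{theorem}

\begin{remark}
Theorem~1.3 of \cite{BK} is the case where $C$ and $U$ are diagonal in a common basis. Then $S(U)=\frac12\sum_vf(c_v,u_v)$, where the $c_v$ are the eigenvalues of $C$ and $f(c,u)=\log c-cu+h(u)$ is the function used there. The factor $\frac12$ is missing from that statement. It appears in \cite[Proposition~8.1]{BK}, and Cram\'er's theorem at $\beta=0$ confirms it.
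\end{remark}

The main new step is Proposition~\ref{prop:main}. Its interpolation path is Guerra's. The cascade-free proofs in \cite{Gue03,Tal06} compute the derivative along this path as a sum of two-replica averages over all levels. We never compute this derivative. Instead, we follow a linear differential inequality, which survives Gaussian smoothing and whose constant changes by an explicit amount when the exponent is lowered. For a different use of differential inequalities in this subject, see \cite{Gue01,Mou}.

We also give the outermost expectation a small positive exponent, as Talagrand \cite{Tal07} did to study fractional moments. Here the subadditivity of such moments takes the place of concentration in the covering argument of \cite{BK,Pan18}.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} records elementary properties of the recursion. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:gauss} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:gauss}, respectively. The appendix on the thermodynamic limit serves only to show that the limiting remainder exists.

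\section{Preliminaries on the recursion}\label{sec:prelim}

In this section and the following two, we also allow $x_0=m\in(0,x_1)$ in the definitions of $T_0$, $X_0$, $b$ and $f$. Since $T_1\cdots T_ng_\Lambda$ is Lipschitz, $f$ tends to its value at $x_0=0$ as $m\downarrow0$.

\subsection{The Lagrange multiplier}

The operators $T_k$ are monotone, commute with adding constants, and preserve Lipschitz bounds. By the independence of the rows, they map $\sum_iF(y_i)$ to $\sum_i(T_kF)(y_i)$. Define
\begin{equation}\label{eq:Psi}
F_\eps(y)\equiv\log\int_{\Sigma_N(B(U,\eps))}\ee^{\sqrt2\beta\langle y,\sigma\rangle}\dd\mu^{\otimes N}(\sigma),
\qquad\Psi_N(\eps)\equiv\frac1NT_0\cdots T_nF_\eps(0),
\end{equation}
with $\Psi_N(\eps)=-\infty$ if the domain of integration is a null set. On this domain, $\langle\Lambda,R(\sigma,\sigma)-U\rangle+\eps\|\Lambda\|\ge0$. Hence $F_\eps(y)\le\sum_ig_\Lambda(y_i)-N\langle\Lambda,U\rangle+N\eps\|\Lambda\|$, and so
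\begin{equation}\label{eq:lagr}
\Psi_N(\eps)\le X_0(\Lambda)-\langle\Lambda,U\rangle+\eps\|\Lambda\|\qquad\text{for all }\Lambda\in\Sym(d).
\end{equation}

\subsection{Gradients are averages}

Let $x_0>0$, let $\Omega\subset\Sigma^N$ have positive measure, and let $\phi$ be a bounded measurable map from $\Sigma^N$ to a Euclidean space. Set
\[
F_{n+1}(\lambda,y)\equiv\log\int_\Omega\ee^{\langle\lambda,\phi(\sigma)\rangle+\sqrt2\beta\langle y,\sigma\rangle}\dd\mu^{\otimes N}(\sigma),\qquad F_k\equiv T_kF_{k+1},
\]
where $T_k$ acts on $y$. We suppress $\lambda$ from the notation. Let $P_{n+1}^y$ be the probability measure on $\Omega$ obtained by normalising the integrand. As in \cite{Gue03,Tal06}, put
\begin{equation}\label{eq:tilt}
W_k\equiv\ee^{x_k(F_{k+1}(y+z^{(k)})-F_k(y))},\qquad P_k^y\equiv\E\bigl[W_kP_{k+1}^{y+z^{(k)}}\bigr].
\end{equation}

\begin{lemma}\label{lem:grad}
Each $P_k^y$ is a probability measure, and
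\[
\nabla_\lambda F_k=\int\phi\dd P_k^y,\qquad\nabla_yF_k=\sqrt2\beta\int\sigma\dd P_k^y .
\]
Each derivative of $F_k$ of positive order is bounded, uniformly in the covariances of the $z^{(l)}$.
\end{lemma}

\begin{proof}
All claims are clear for $k=n+1$. They pass from $k+1$ to $k$ because $\E W_k=1$, $\nabla F_k=\E[W_k\nabla F_{k+1}]$ and $\nabla W_k=x_kW_k(\nabla F_{k+1}-\nabla F_k)$.
\end{proof}

\section{Free energy upper bound}\label{sec:upper}

In this section, we bound a fractional moment of the partition function on a ball and deduce Theorem~\ref{thm:upper}.

\subsection{A differential inequality}

\begin{proposition}\label{prop:main}
Let $x_0=m\in(0,x_1)$. For all $N$, $\eps$ and $\Lambda$,
\[
\frac1{Nm}\log\E\,Z_N(B(U,\eps))^m\le f(x,\cQ,\Lambda,U)+\eps\|\Lambda\|+\frac{\beta^2\eps^2}2 .
\]
\end{proposition}

\begin{proof}
We may assume that $\Omega\equiv\Sigma_N(B(U,\eps))$ has positive measure. For $t\in[0,1]$, $J\in\R^{N\times N}$ and $y\in\R^{N\times d}$, define
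\begin{align}
\ee^{\Phi_{n+1}(t,J,y)}&\equiv\int_\Omega\exp\Bigl(\frac\beta{\sqrt N}\langle J,\sigma\sigma^*\rangle+\sqrt2\beta\langle y,\sigma\rangle\Bigr)\dd\mu^{\otimes N}(\sigma),\notag\\
\ee^{x_k\Phi_k(t,J,y)}&\equiv\E\,\ee^{x_k\Phi_{k+1}(t,J,y+\sqrt{1-t}\,z^{(k)})},\qquad k=n,\dots,0.\label{eq:rec}
\end{align}
Then $\Phi_0(1,G,0)=\log Z_N(B(U,\eps))$ and $\Phi_0(0,0,0)=N\Psi_N(\eps)$. By Lemma~\ref{lem:grad}, the derivatives of $\Phi_k$ in $(J,y)$ are bounded. By the heat equation and induction, so is $\partial_t\Phi_k$. This justifies all differentiations under expectations below.

Let $\Delta_J$ be the Laplacian in $J$, let $\Delta_Q\equiv\sum_{i,u,v}Q_{uv}\partial_{y_{iu}}\partial_{y_{iv}}$, and set
\[
L_k\equiv\partial_t+\tfrac12\Delta_J-\tfrac12\Delta_{Q^{(k)}},\qquad
\Gamma_k\equiv\|\nabla_J\Phi_k\|^2-\langle(\nabla_y\Phi_k)Q^{(k)},\nabla_y\Phi_k\rangle .
\]
By the chain rule,
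\begin{equation}\label{eq:chain}
L_k\ee^{a\Phi_k}=a\,\ee^{a\Phi_k}\bigl(L_k\Phi_k+\tfrac a2\Gamma_k\bigr),\qquad a>0.
\end{equation}
By Lemma~\ref{lem:grad}, there is a probability measure $P$ with $\nabla_J\Phi_k=\beta N^{-1/2}\int\sigma\sigma^*\dd P$ and $\nabla_y\Phi_k=\sqrt2\beta\int\sigma\dd P$. Completing the square, we get
\begin{equation}\label{eq:Gamma}
\Gamma_k=N\beta^2\iint\bigl(\|R(\sigma,\tau)\|^2-2\langle R(\sigma,\tau),Q^{(k)}\rangle\bigr)\dd P(\sigma)\dd P(\tau)\ge-N\beta^2\|Q^{(k)}\|^2 .
\end{equation}
We claim that, for $k=n+1,\dots,0$ and $0<t<1$,
\begin{equation}\label{eq:claim}
L_k\ee^{x_k\Phi_k}\le c_kx_k\ee^{x_k\Phi_k},\qquad
c_k\equiv\frac{N\beta^2}2\Bigl(\eps^2-\|U\|^2+\sum_{l=k}^n(x_{l+1}-x_l)\|Q^{(l+1)}\|^2\Bigr).
\end{equation}

(1) \emph{The last level.} The operator $L_{n+1}$ multiplies the integrand of $\ee^{\Phi_{n+1}}$ by
\[
\frac{N\beta^2}2\bigl(\|R(\sigma,\sigma)\|^2-2\langle R(\sigma,\sigma),U\rangle\bigr).
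\]
On $\Omega$, this is at most $c_{n+1}$. Since $x_{n+1}=1$, the claim holds for $k=n+1$.

(2) \emph{Lowering the exponent.} Assume the claim for $k+1$. By \eqref{eq:chain} and \eqref{eq:Gamma},
\[
L_{k+1}\Phi_{k+1}+\frac{x_k}2\Gamma_{k+1}\le c_{k+1}-\frac{x_{k+1}-x_k}2\,\Gamma_{k+1}\le c_k .
\]
Thus $u\equiv\ee^{x_k\Phi_{k+1}}$ satisfies $L_{k+1}u\le c_kx_ku$.

(3) \emph{Smoothing.} By the heat equation, the $t$-derivative of the noise in \eqref{eq:rec} contributes the operator $-\frac12\Delta_{Q^{(k+1)}-Q^{(k)}}$. This is exactly $L_{k+1}-L_k$. Hence
\[
L_k\ee^{x_k\Phi_k}=\E\,(L_{k+1}u)\bigl(t,J,y+\sqrt{1-t}\,z^{(k)}\bigr)\le c_kx_k\ee^{x_k\Phi_k},
\]
which proves the claim.

Finally, let $\psi(t)\equiv\E\,\ee^{m\Phi_0(t,\sqrt tG,0)}$. Since $L_0=\partial_t+\frac12\Delta_J$, the heat equation and \eqref{eq:claim} give $\psi'\le c_0m\psi$. Therefore
\[
\frac1m\log\E\,Z_N(B(U,\eps))^m\le N\Psi_N(\eps)+c_0 .
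\]
Summation by parts gives $c_0=N(\beta^2\eps^2/2-b)$, and \eqref{eq:lagr} finishes the proof.
\end{proof}

\subsection{From balls to closed sets}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $a$ be a real number larger than the right-hand side. For each $U\in\cV\cap\cU$, choose $(x,\cQ,\Lambda)$ with $f<a$. By Proposition~\ref{prop:main} and the continuity of $f$ at $x_0=0$, there are $\eps_U>0$ and $m_U\in(0,1)$ such that
\[
\E\,Z_N(B(U,\eps_U))^m\le\ee^{Nma}\qquad\text{for all $N$ and all }0<m\le m_U .
\]
Cover the compact set $\cV\cap\cU$ by finitely many of these balls, say $K$ of them, and let $m$ be the smallest of the corresponding $m_U$. Since $s\mapsto s^m$ is subadditive,
\[
\E\,\ee^{Nm\,p_N(\cV)}=\E\,Z_N(\cV)^m\le K\ee^{Nma}.
\]
Jensen's inequality gives $\limsup_N\E p_N(\cV)\le a$. Markov's inequality and the Borel--Cantelli lemma give $\limsup_Np_N(\cV)\le a$ almost surely.
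\end{proof}

\section{Free energy lower bound}\label{sec:lower}

In this section, we show that \eqref{eq:lagr} is asymptotically sharp. Together with the sum rule of Aizenman, Sims and Starr, this yields Theorem~\ref{thm:lower}.

\subsection{Standard tools}

We use two textbook facts on Gaussian processes. The first is concentration \cite[Theorem~5.5]{BLM}: if $F$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
\log\E\,\ee^{s(F-\E F)}\le s^2\ell^2/2,\qquad s\in\R .
\end{equation}
If $\Sigma$ or $\cV$ is bounded, then $p_N(\cV)$ is either identically $-\infty$ or an $O(N^{-1/2})$-Lipschitz function of $G$. Along the $N$ for which it is finite, $p_N(\cV)-\E p_N(\cV)$ therefore tends to zero almost surely and in $L^1$.

The second fact is the interpolation formula, which follows from Gaussian integration by parts \cite[Section~1.2]{Pan13}. Let $Y_0,Y_1$ be independent, measurable, centred Gaussian processes with bounded covariances $K_0,K_1$ on a space with a non-zero finite measure $\nu$. Put $K\equiv K_1-K_0$ and $Y_t\equiv\sqrt t\,Y_1+\sqrt{1-t}\,Y_0$. If $\cG_t$ is the probability measure proportional to $\ee^{Y_t}\dd\nu$, then, on $[0,1]$,
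\begin{equation}\label{eq:ibp}
\frac{\dd}{\dd t}\,\E\log\int\ee^{Y_t}\dd\nu=\frac12\,\E\,\cG_t\otimes\cG_t\bigl[K(\rho,\rho)-K(\rho,\rho')\bigr].
\end{equation}

As the remainder is defined by the RPC, we also need its well-known averaging property \cite{Rue,BS}. In the next lemma, the $z^{(k)}$ that define the $T_k$ may be any independent centred Gaussian vectors.

\begin{lemma}\label{lem:rpc}
Let $x_0=0$. Attach an independent copy of $z^{(k)}$ to each word of length $k$, for $0\le k\le n$, and let $Y(\alpha)$ be the sum of the copies along $\alpha$. For every Lipschitz function $F$,
\[
\E\log\sum_\alpha\xi(\alpha)\ee^{F(Y(\alpha))}=T_0\cdots T_nF(0).
\]
\end{lemma}

\begin{proof}
Let $(u_j)$ be a Poisson process of intensity $au^{-1-a}\dd u$, where $0<a<1$. Let $V_j>0$ be independent and identically distributed marks with $\E V_1^a<\infty$. By the mapping theorem, $\sum_ju_jV_j$ has the law of $(\E V_1^a)^{1/a}\sum_ju_j$. This is a positive $a$-stable variable, so its logarithm is integrable and its moments of order in $(0,a)$ are finite.

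Apply this with $a=x_n,\dots,x_1$, from the leaves to the root. We find that, given $z^{(0)}$, the sum $\sum_\alpha w(\alpha)\ee^{F(Y(\alpha))}$ has the law of $\exp\bigl(T_1\cdots T_nF(z^{(0)})\bigr)\sum_\alpha w(\alpha)$. Now take expected logarithms.
\end{proof}

\subsection{Sharpness of the Lagrange bound}

The next lemma replaces the quenched large deviations principle of \cite[Section~3]{BK}; compare also \cite[Section~5]{Pan05} and \cite[Section~7]{Pan18}. The proof is Cram\'er's change of measure. A quadratic penalty, a usual device in convex analysis, supplies the multiplier even when the infimum is not attained.

\begin{lemma}\label{lem:cramer}
Let $x_0=0$ and $I\equiv\inf_\Lambda[X_0(\Lambda)-\langle\Lambda,U\rangle]>-\infty$. Then $\liminf_N\Psi_N(\eps)\ge I$ for every $\eps>0$.
\end{lemma}

\begin{proof}
(1) \emph{A positive exponent.} Replace $x_0=0$ by $m\in(0,x_1)$. By Jensen's inequality, $X_0$ does not decrease. The function $T_1\cdots T_nF_\eps$ is $\beta\sqrt{2rN}$-Lipschitz, so, by \eqref{eq:conc}, $\Psi_N(\eps)$ increases by at most $m\beta^2r\|U\|$. As $m$ is arbitrary, it suffices to prove the lemma with $x_0=m>0$.

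(2) \emph{The multiplier.} For $\eta>0$, let $\Lambda$ minimise the smooth coercive function
\[
\Lambda\mapsto X_0(\Lambda)-\langle\Lambda,U\rangle+\tfrac\eta2\|\Lambda\|^2 .
\]
Then $V\equiv\nabla X_0(\Lambda)=U-\eta\Lambda$. Comparison with $\Lambda=0$ gives $\|V-U\|^2=\eta^2\|\Lambda\|^2\le2\eta(X_0(0)-I)$. Fix $\eta$ so small that $V\in B(U,\eps)$, and note that $\langle\Lambda,V-U\rangle\le0$. For $\delta>0$, let
\[
E\equiv\{\sigma\in\Sigma_N(B(U,\eps)):\langle\Lambda,R(\sigma,\sigma)-U\rangle<\delta\}.
\]

Take $F_k$ and $P_k^y$ from Lemma~\ref{lem:grad}, with $\Omega=\Sigma^N$, $\lambda=\Lambda$ and $\phi(\sigma)=NR(\sigma,\sigma)$. Everything in \eqref{eq:tilt} factorises over the rows. Hence $F_0(0)=NX_0(\Lambda)$, and under $P_0^0$ the spins are independent and identically distributed, with a law that does not depend on $N$. By Lemma~\ref{lem:grad}, $R(\sigma,\sigma)$ has mean $V$. The law of large numbers gives $P_0^0(E)\to1$. In particular, $E$ has positive measure for large $N$.

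(3) \emph{The cost of the restriction.} Define $F_k^E$ like $F_k$, but with $\Omega=E$, and let $D_k\equiv F_k^E-F_k$. We claim that $\ee^{mD_k(y)}\ge P_k^y(E)$. For $k=n+1$, this reads $P_{n+1}^y(E)^m\ge P_{n+1}^y(E)$. Since $m\le x_k$, Jensen's inequality gives the induction step:
\[
\ee^{mD_k(y)}=\Bigl(\E\bigl[W_k\ee^{x_kD_{k+1}(y+z^{(k)})}\bigr]\Bigr)^{m/x_k}\ge\E\bigl[W_k\ee^{mD_{k+1}(y+z^{(k)})}\bigr]\ge P_k^y(E).
\]
By the definition of $E$, we have $F_\eps\ge F_{n+1}^E-N\langle\Lambda,U\rangle-N\delta$. Therefore
\[
\Psi_N(\eps)\ge X_0(\Lambda)-\langle\Lambda,U\rangle-\delta+\frac{\log P_0^0(E)}{Nm}\ge I-\delta-o(1).\qedhere
\]
\end{proof}

\subsection{The sum rule}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $x_0=0$. By Lemma~\ref{lem:cramer}, the set $\Sigma_N(B(U,\eps))$ has positive measure for large $N$, so $\cR_N(\eps)$ is defined. Conditionally on $\xi$, apply \eqref{eq:ibp} to $Y_1=\beta\sqrt N(X+B)$ and $Y_0=\beta\sqrt NA$. Then
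\[
K=N\beta^2\|R(\sigma,\sigma')-Q(\alpha,\alpha')\|^2,
\]
which is at most $N\beta^2\eps^2$ on the diagonal.

Both end points are given by Lemma~\ref{lem:rpc}. We can realise $\beta\sqrt NA$ as $\sqrt2\beta\langle Y(\alpha),\sigma\rangle$, so the value at $t=0$ is $N\Psi_N(\eps)$. We can realise $B$ with scalar increments of variance $\|Q^{(k+1)}\|^2-\|Q^{(k)}\|^2$. The choice $F(y)=\beta\sqrt Ny$ then shows that the value at $t=1$ is $N\E p_N(B(U,\eps))+Nb$. Hence
\begin{equation}\label{eq:sum}
0\le\E p_N(B(U,\eps))+b-\Psi_N(\eps)-\cR_N(\eps)\le\beta^2\eps^2/2 .
\end{equation}
By \eqref{eq:lagr} and Lemma~\ref{lem:cramer}, $\lim_\eps\limsup_N|\Psi_N(\eps)-I|=0$. Since $I-b=\inf_\Lambda f$, we obtain
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\Bigl|\E p_N(B(U,\eps))-\cR_N(\eps)-\inf_\Lambda f\Bigr|=0 .
\]
The lower and upper limits in $N$ of $\E p_N(B(U,\eps))$ are monotone in $\eps$. By Lemma~\ref{lem:limit}, they have the same limit as $\eps\downarrow0$. This proves the assertions on $\cR$ and the identity \eqref{eq:identity}.

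If $\cV$ is open and $U\in\cV$, then $p_N(\cV)\ge p_N(B(U,\eps))$ for small $\eps$. This gives \eqref{eq:lower} for $\E p_N(\cV)$, and \eqref{eq:conc} gives it almost surely.
\end{proof}

\begin{remark}
Theorem~5.2 of \cite{BK} is the version with $\widetilde H_t\equiv\sqrt t\,X+\sqrt{1-t}\,A$ in place of $H_t$. The same proof applies. Now $K=N\beta^2(\|R-Q\|^2-\|Q\|^2)$, so \eqref{eq:sum} holds with $b$ replaced by the integral over $t$ of
\[
\frac{\beta^2}2\,\E\,\cG_t\otimes\cG_t\bigl[\|U\|^2-\|Q(\alpha,\alpha')\|^2\bigr].
\]
This quantity equals $b$ for every $t$. Indeed, the $T_k$ are additive over independent fields. By Lemma~\ref{lem:rpc}, adding $\sqrt s\,B$ to $\widetilde H_t$ thus raises the expected logarithm of the partition function by exactly $sNb$. It remains to differentiate at $s=0$ with \eqref{eq:ibp}.
\end{remark}

\section{Proof of the local Parisi formula for Gaussian spins}\label{sec:gauss}

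In this section, we prove Theorem~\ref{thm:gauss}. Tilting by a Gaussian measure is familiar from spherical integrals \cite{GM}. The idea that excess mass condenses on the top eigenvectors goes back to \cite{KTJ}.

Let $\kappa\equiv\sqrt2\beta$ and $M\equiv\beta(G+G^*)/\sqrt N$. If $\sigma^1,\dots,\sigma^d$ are the columns of $\sigma$, then
\[
\beta\sqrt NX(\sigma)=\frac12\sum_v\langle M\sigma^v,\sigma^v\rangle .
\]
We use the classical theorems of Wigner and of Bai and Yin \cite[Theorems~2.5 and~5.1]{BaiS}. Almost surely, the empirical spectral measure of $M$ converges to the semicircle law $\varrho$ on $[-2\kappa,2\kappa]$, and the extreme eigenvalues converge to $\pm2\kappa$. It follows that the $d$ largest eigenvalues $\lambda_1,\dots,\lambda_d$ all tend to $2\kappa$. We argue on this event.

For $0<s<1/\kappa$, with $1/0=\infty$, and $\zeta=1/s+\kappa^2s>2\kappa$, we have
\begin{equation}\label{eq:sc}
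\int\frac{\dd\varrho(\lambda)}{\zeta-\lambda}=s,\qquad\int\log(\zeta-\lambda)\dd\varrho(\lambda)=\frac{\kappa^2s^2}2-\log s .
\end{equation}
The first identity is the usual formula for the Stieltjes transform. The second follows by integrating it.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Rotating all spins by one orthogonal matrix preserves $X$ and conjugates $C$ and $U$. So we may assume that $U=\diag(u_v)$. Write $\Omega\equiv\Sigma_N(B(U,\eps))$.

(1) \emph{Tilting.} Fix $0<s_v<\min(u_v,1/\kappa)$, and put $\zeta_v\equiv1/s_v+\kappa^2s_v$ and $D\equiv\diag(\zeta_v)$. For large $N$, let $\gamma$ be the centred Gaussian law on $\R^{N\times d}$ with independent columns of covariances $(\zeta_v-M)^{-1}$. Then
\[
Z_N(B(U,\eps))=(\det C)^{N/2}\prod_v\det(\zeta_v-M)^{-1/2}\int_\Omega\ee^{\frac N2\langle D-C,R(\sigma,\sigma)\rangle}\dd\gamma(\sigma).
\]
By \eqref{eq:sc}, up to an error of at most $\frac\eps2\|D-C\|+o(1)$, the free energy $p_N(B(U,\eps))$ equals
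\begin{equation}\label{eq:tilted}
\frac12\Bigl(\log\det C-\langle C,U\rangle+\sum_v\bigl(\zeta_vu_v-\tfrac12\kappa^2s_v^2+\log s_v\bigr)\Bigr)+\frac1N\log\gamma(\Omega).
\end{equation}

(2) \emph{Translating.} Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $M$ for $\lambda_1,\dots,\lambda_d$. Let $\bar\sigma$ have columns $\sqrt{N(u_v-s_v)}\,e_v$, so that $R(\bar\sigma,\bar\sigma)=U-\diag(s_v)$.

The covariances of $\gamma$ are bounded in operator norm. Hence, for $\tau$ with law $\gamma$, the entries of $R(\tau,\tau)$ and $R(\bar\sigma,\tau)$ have variance $O(1/N)$. By \eqref{eq:sc}, the means of these two matrices tend to $\diag(s_v)$ and $0$. So the symmetric set
\[
E\equiv\{\tau:\bar\sigma+\tau\in\Omega\text{ and }\bar\sigma-\tau\in\Omega\}
\]
satisfies $\gamma(E)\to1$. Translation by $\bar\sigma$ multiplies the density of $\gamma$ by a constant and by the exponential of a linear function of $\tau$. This linear function has mean zero on $E$. By Jensen's inequality,
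\begin{equation}\label{eq:shift}
1\ge\gamma(\Omega)\ge\gamma(\bar\sigma+E)\ge\gamma(E)\exp\Bigl(-\frac N2\sum_v(u_v-s_v)(\zeta_v-\lambda_v)\Bigr).
\end{equation}

(3) \emph{Passing to the limit.} Let $N\to\infty$ and then $s_v\uparrow\min(u_v,1/\kappa)$. The $\zeta_v$ stay bounded, and for each $v$ either $u_v-s_v\to0$ or $\zeta_v-2\kappa\to0$. By \eqref{eq:shift}, the last term in \eqref{eq:tilted} vanishes in this limit. Moreover, $\zeta_vu_v-\frac12\kappa^2s_v^2+\log s_v\to h(u_v)$. Thus, for every $U\succ0$, there is a constant $K(U)$ such that
\begin{equation}\label{eq:local}
\limsup_{N\to\infty}|p_N(B(U,\eps))-S(U)|\le K(U)\,\eps\qquad\text{for all }\eps>0 .
\end{equation}

It remains to see that the inner limit exists. If $\eps<\min_vu_v$, then the closure of $B(U,\eps)$ consists of positive definite matrices. Apply \eqref{eq:local} to small balls inside $B(U,\eps)$, and to finitely many small balls that cover its closure. Since $S$ is continuous, this gives $p_N(B(U,\eps))\to\sup_{B(U,\eps)}S$ almost surely. By \eqref{eq:conc}, the convergence also holds in $L^1$. Now let $\eps\downarrow0$.
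\end{proof}

\appendix
\section{The thermodynamic limit}

For completeness, we include the argument of Guerra and Toninelli \cite{GT} in the form that we have used. The set $\Sigma$ is again bounded.

\begin{lemma}\label{lem:limit}
Suppose that $a_N\equiv\E p_N(B(U,\eps))$ is finite for all large $N$. Then
\[
\liminf_Na_N\ge\limsup_Na_N-\beta^2\eps^2/2 .
\]
\end{lemma}

\begin{proof}
Split the $N$ sites into blocks of large sizes $N_j$, and let $R_j$ be the overlap within block $j$. Since balls are convex, $\prod_j\Sigma_{N_j}(B(U,\eps))\subset\Sigma_N(B(U,\eps))$. On this product, apply \eqref{eq:ibp} with $Y_1=\beta\sqrt NX$ and with $Y_0$ the sum of the corresponding independent processes of the blocks. Then
\[
K=\beta^2\Bigl(N\|R\|^2-\sum_jN_j\|R_j\|^2\Bigr)=-\beta^2\sum_jN_j\|R_j-R\|^2\le0 .
\]
On the diagonal, $K\ge-\beta^2\sum_jN_j\|R_j-U\|^2\ge-N\beta^2\eps^2$. Hence $Na_N\ge\sum_jN_ja_{N_j}-N\beta^2\eps^2/2$.

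Give all blocks the same size $l$, except for one whose size lies in $[l,2l)$. Letting $N\to\infty$, we get $\liminf_Na_N\ge a_l-\beta^2\eps^2/2$ for every large $l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L. Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B}, 68:214403, 2003.

\bibitem{BaiS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, second edition, 2010.

\bibitem{BFK} D.~Belius, L.~Fr\"ober and J.~Ko. TAP variational principle for the constrained overlap multiple spherical Sherrington--Kirkpatrick model. arXiv:2304.04031.

\bibitem{BS} E.~Bolthausen and A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.}, 197:247--276, 1998.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

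\bibitem{BK} A.~Bovier and A.~Klimovsky. The Aizenman--Sims--Starr and Guerra's schemes for the SK model with multidimensional spins. \emph{Electron. J. Probab.}, 14:161--241, 2009. We refer to the version arXiv:0802.3467.

\bibitem{Chen} H.-B. Chen. Self-overlap correction simplifies the Parisi formula for vector spins. arXiv:2303.16284.

\bibitem{Gue01} F.~Guerra. Sum rules for the free energy in the mean field spin glass model. \emph{Fields Inst. Commun.}, 30:161--170, 2001.

\bibitem{Gue03} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.}, 233:1--12, 2003.

\bibitem{GT} F.~Guerra and F.~L. Toninelli. The infinite volume limit in generalized mean field disordered models. \emph{Markov Process. Related Fields}, 9:195--207, 2003.

\bibitem{GH} A.~Guionnet and J.~Husson. Asymptotics of $k$ dimensional spherical integrals and applications. arXiv:2101.01983.

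\bibitem{GM} A.~Guionnet and M.~Ma\"{\i}da. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.}, 222:435--490, 2005.

\bibitem{HK} J.~Husson and J.~Ko. Spherical integrals of sublinear rank. arXiv:2208.03642.

\bibitem{KTJ} J.~M. Kosterlitz, D.~J. Thouless and R.~C. Jones. Spherical model of a spin-glass. \emph{Phys. Rev. Lett.}, 36:1217--1220, 1976.

\bibitem{Mou} J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \emph{Probab. Math. Phys.}, 2:281--339, 2021.

\bibitem{Pan05} D.~Panchenko. Free energy in the generalized Sherrington--Kirkpatrick mean field model. \emph{Rev. Math. Phys.}, 17:793--857, 2005.

\bibitem{Pan13} D.~Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

\bibitem{Pan18} D.~Panchenko. Free energy in the mixed $p$-spin models with vector spins. \emph{Ann. Probab.}, 46:865--896, 2018.

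\bibitem{PT} D.~Panchenko and M.~Talagrand. On the overlap in the multiple spherical SK models. \emph{Ann. Probab.}, 35:2321--2355, 2007.

\bibitem{Rue} D.~Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.}, 108:225--239, 1987.

\bibitem{Tal06} M.~Talagrand. The Parisi formula. \emph{Ann. of Math. (2)}, 163:221--263, 2006.

\bibitem{Tal07} M.~Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. \emph{J. Stat. Phys.}, 126:837--894, 2007.

\end{thebibliography}

\end{document}
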